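\documentclass[a4paper,USenglish,autoref,numberwithinsect]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{Incentive-Compatible Kidney Exchange with Cycles of Any Bounded Length}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Algorithmic mechanism design}
\keywords{Multi-agent kidney exchange, Strategyproofness, Rejection-proofness, Set packing}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{S}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Xrej}{\X_{\mathrm{rej}}}
\newcommand{\Xint}{\X_{\mathrm{int}}}
\newcommand{\boxedrule}[2]{\par\medskip\noindent
  \fbox{\begin{minipage}{0.96\textwidth}\textsc{#1}\par #2\end{minipage}}\par\medskip}

\begin{document}
\maketitle

\begin{abstract}
In multi-agent kidney exchange, the vertices of a directed graph belong to hospitals, and a mechanism selects disjoint cycles of length at most $d$. To cover more of its own vertices, a hospital may withhold vertices beforehand or reject cycles afterwards. Constant-factor approximations that remove the incentive to withhold were known only for $d=2$. We give such mechanisms for every $d$ and any number of hospitals.

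Our first mechanism solves one cycle packing problem with random weights. It is a $(d\cdot d!)$-approximation and its output is always rejection-proof. Full participation is a dominant strategy, in expectation, if withheld vertices are exchanged among themselves. In the model of Ashlagi, Fischer, Kash, and Procaccia, a hospital may also combine withheld vertices with those that the mechanism leaves uncovered. For that model we give a rejection-proof $d(1+1/\varepsilon)^d$-approximation in which no manipulation gains more than a factor $1+\varepsilon$. We prove that $2^{\Theta(d)}$ is the optimal ratio for every fixed $\varepsilon>0$. In the same model, we give an exactly Bayesian incentive-compatible $(d\cdot 6^d)$-approximation for arbitrary independent priors.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper asks whether hospitals can be induced to enter all their patients into a joint kidney exchange program, at a constant-factor loss in transplants, when an exchange may involve more than two patients. We start with the setting and with what is known about it.

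A patient with a willing but incompatible donor can join a kidney exchange program (KEP). The program is modeled by a directed graph $G$. Its vertices are patient-donor pairs, and an edge $(a,b)$ means that the donor of $a$ can donate to the patient of $b$. Transplants take place along cycles. As the operations on a cycle are performed simultaneously, its length is bounded by a constant $d\ge 2$, typically $d=3$. A \emph{packing} is a collection of vertex-disjoint cycles of length at most $d$. The basic task is the following, and it is NP-hard for $d\ge3$~\cite{ABS07}.

\boxedrule{Kidney Exchange with $d$-cycles}{%
\textbf{Input:} A directed graph $G$.\par
\textbf{Task:} Find a packing that covers the maximum number $\opt(G)$ of vertices.}

\subparagraph{Multi-agent KEPs}
Large programs pool the pairs of several hospitals or countries, which we call \emph{agents}. The vertex set is then partitioned as $V_1\cup\dots\cup V_p$. A cycle inside $V_i$ is \emph{$i$-internal}, and a cycle with vertices of several agents is \emph{shared}. We write $V(\X)$ for the set of vertices covered by a packing $\X$. The utility of agent $i$ is $u_i(\X)=|V(\X)\cap V_i|$. For $W\subseteq V_i$, let $\nu(W)$ be the largest number of vertices that a packing inside $W$ can cover.

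A \emph{mechanism} $f$ maps each such graph to a random packing. It is an \emph{$\alpha$-approximation} if $\E|V(f(G))|\ge\opt(G)/\alpha$ for all $G$. An agent can act against a mechanism in two ways. The first, formalized by Blom, Smeulders, and Spieksma~\cite{BSS24}, takes place after the packing is announced.

\begin{definition}\label{def:reject}
Agent $i$ \emph{rejects} a packing $\X$ if there are a subset $\Xrej\subseteq\X$ and a collection $\Xint$ of $i$-internal cycles such that $\X'=(\X\setminus\Xrej)\cup\Xint$ is a packing with $u_i(\X')>u_i(\X)$. A packing is \emph{rejection-proof} if no agent rejects it. A mechanism is rejection-proof if all its outputs are.
\end{definition}

Blom et al.\ showed that finding a largest rejection-proof packing is $\Sigma_2^P$-hard for $d\ge3$. Jansen, Lamme, and Verhaegh~\cite{JLV25} gave a polynomial kernel and an FPT algorithm for this problem. Both works take the whole graph as given.

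The second kind of action takes place earlier: an agent withholds pairs and arranges exchanges for them privately. This is observed in practice~\cite{AAAFK19,AR14}. Write $G_R$ for the graph that the mechanism sees when agent $i$ reports only $R\subseteq V_i$.

\begin{definition}\label{def:withhold}
A mechanism $f$ is \emph{withholding-proof} if, for all $G$, $i$, and $R\subseteq V_i$,
\[
\E\,u_i(f(G))\ \ge\ \E\,u_i(f(G_R))+\nu(V_i\setminus R).
\]
For $\beta\ge1$, it is \emph{$\beta$-strategyproof} if, for all $G$, $i$, and $R\subseteq V_i$,
\[
\beta\cdot\E\,u_i(f(G))\ \ge\ \E\bigl[u_i(\X)+\nu(V_i\setminus V(\X))\bigr],\qquad\text{where }\X=f(G_R).
\]
\end{definition}

The first notion applies when agents fix their private exchanges before the joint program is cleared. This is the timing in the games of Carvalho et al.~\cite{CLPV17,CL23}. The second notion gives the agent \emph{recourse}: after seeing the outcome, it may combine withheld vertices with reported vertices that remain uncovered. For $\beta=1$ it is the strategyproofness of Ashlagi, Fischer, Kash, and Procaccia~\cite{AFKP15}, and it implies the first notion.

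For $d=2$, Ashlagi et al.\ gave a $1$-strategyproof $2$-approximation, and Caragiannis, Filos-Ratsikas, and Procaccia~\cite{CFP15} obtained ratio $3/2$ for two agents. Both proofs rest on alternating paths in matchings. Ashlagi et al.\ posed longer cycles as an open direction in 2010. Positive results for longer exchanges have since relied on random instances. Ashlagi and Roth~\cite{AR14} and Toulis and Parkes~\cite{TP15} obtain approximate incentive compatibility with nearly optimal welfare in large random graphs generated from blood types. Blum et al.~\cite{BCHPPV17} obtain approximate individual rationality when vertices are assigned to agents at random. Blum and G\"olz~\cite{BG21} give a $(1+o(1))$-approximately truthful mechanism for a long chain in semi-random graphs. Worst-case results for longer cycles are known when each agent is a single vertex~\cite{ES24}, which leaves nothing to exchange privately. To our knowledge, no constant approximation for $d\ge3$ was known under either notion of \autoref{def:withhold}, even for constant $\beta$ and unboundedly many agents.

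\subparagraph{Our contribution}
We give constant-factor mechanisms for every $d$. Their ratios depend neither on the graph nor on the number of agents.

The first is a $(d\cdot d!)$-approximation that is both withholding-proof and rejection-proof (\autoref{thm:toll}). It gives each agent a random weight, charges a fixed toll to each shared cycle, and returns a packing of maximum weight. Thus a solver for weighted kidney exchange can run it after a change of objective function.

For the model with recourse, we give a rejection-proof and $(1+\varepsilon)$-strategyproof mechanism with ratio $d(1+1/\varepsilon)^d$ (\autoref{thm:approx}). We then show that every $\beta$-strategyproof mechanism has ratio at least $2^{\lfloor(d-1)/(9\beta)\rfloor}$, and that this holds with $\beta=1$ for withholding-proof mechanisms (\autoref{thm:lower}). The optimal ratio for fixed $\varepsilon$ is therefore $2^{\Theta(d)}$. Rejection-proofness alone costs a factor of at most $d$, so protection against withholding is exponentially more expensive than protection against rejection.

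Finally, we obtain exact incentives in the model with recourse when the agents' pools are drawn independently from known distributions. For all such distributions, there is a Bayesian incentive-compatible mechanism with ratio $d\cdot6^d$ (\autoref{thm:bayes}). In contrast to the results on random graphs, it needs no assumption on density, blood types, or market size.

The main obstacle is that utilities cannot be adjusted one agent at a time. Mechanisms without money often imitate payments by discarding part of an agent's allocation, as in the work of Cole, Gkatzelis, and Goel~\cite{CGG13}. Cembrano, Klimm, Knaack, and Merino~\cite{CKKM26} use discarding to turn approximate into exact strategyproofness when agents withhold items that each have one owner. A shared cycle cannot be discarded for only one of its owners. We instead arrange that the expected utility of each agent equals, or is nearly proportional to, its marginal contribution to an optimization problem. This is the quantity that Clarke's mechanism~\cite{Cla71} delivers with money. We reach it by integrating over a random weight with the envelope theorem~\cite{MS02}, an identity that Babaioff, Kleinberg, and Slivkins~\cite{BKS15} use to compute payments implicitly. The Bayesian mechanism also borrows the idea of preserving the distribution of inputs from Bayesian black-box reductions~\cite{BH11,HKM11}. It replaces their payments by a market with artificial currency, in the spirit of Hylland and Zeckhauser~\cite{HZ79}.

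\subparagraph{Organization}
\autoref{sec:prelim} collects notation and tools. \autoref{sec:toll} presents the withholding-proof mechanism. \autoref{sec:approx} treats recourse, and \autoref{sec:lower} gives the matching lower bound. \autoref{sec:bayes} contains the Bayesian mechanism, and \autoref{sec:conclusion} lists open problems. Statements marked $(\bigstar)$ are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subparagraph*{Set packing}
As in~\cite{JLV25}, our positive results hold for set systems. An instance consists of a finite universe $V=V_1\cup\dots\cup V_p$, partitioned over the agents, and a family $\F$ of nonempty subsets of size at most $d$. A packing is a subfamily of pairwise disjoint sets. An agent that withholds elements removes all sets containing them. All definitions above carry over with sets in place of cycles. A graph yields such an instance by taking the vertex sets of its cycles of length at most $d$.

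We write $o(v)$ for the agent owning $v$, and $s_i(\X)$ for the number of elements of $V_i$ covered by the shared sets of $\X$. Ties between packings are broken by a fixed order. Random weights are treated as exact reals.

For every packing $\X$ and every $\Y\subseteq\X$ we have
\begin{equation}\label{eq:cap}
u_i(\Y)+\nu(V_i\setminus V(\Y))\ \le\ s_i(\X)+\nu(V_i).
\end{equation}
Indeed, the $i$-internal sets of $\Y$ and any packing inside $V_i\setminus V(\Y)$ together form a packing inside $V_i$. The left side is the best that agent $i$ can do if it keeps only $\Y$. This gives the following.

\begin{observation}\label{obs:rp}
If the $i$-internal sets of a packing cover $\nu(V_i)$ elements for every $i$, then the packing is rejection-proof.
\end{observation}

In particular, optimal internal packings extended greedily to a maximal packing are rejection-proof. Such a packing meets every set of an optimal packing, so it covers at least $\opt/d$ elements.

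For each $W\subseteq V_i$, fix a packing inside $W$ that covers $\nu(W)$ elements, by a rule that looks only at the sets inside $W$. The \emph{leftover} $L(W)$ consists of the elements of $W$ that this packing does not cover. Thus $|W\setminus L(W)|=\nu(W)$.

\begin{lemma}[$\bigstar$]\label{lem:leftover}
Let $W_i\subseteq V_i$ for each $i$, and let $\lambda$ be the maximum number of disjoint shared sets inside $\bigcup_iL(W_i)$. Then every packing inside $\bigcup_iW_i$ covers at most $d\bigl(\lambda+\sum_i\nu(W_i)\bigr)$ elements.
\end{lemma}

\subparagraph*{Two tools from economics}
We use a finite case of the envelope theorem~\cite{MS02}.

\begin{lemma}[$\bigstar$]\label{lem:envelope}
Let $\varphi_1,\dots,\varphi_N$ be continuously differentiable on $[a,b]$. Let $\varphi=\max_j\varphi_j$, and let $j(t)$ be the first index attaining the maximum at $t$. Then $\varphi(b)-\varphi(a)=\int_a^b\varphi'_{j(t)}(t)\,dt$.
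\end{lemma}

We also use the existence of equilibria in linear Fisher markets; see~\cite{Vaz07} for an exposition.

\begin{lemma}[Eisenberg and Gale~\cite{EG59}]\label{lem:market}
Consider finitely many buyers with positive budgets and finitely many divisible goods with positive supplies. Each buyer has a nonnegative value per unit of each good. Suppose that every buyer values some good positively and every good is valued positively by some buyer. Then there are positive prices and an allocation such that every good is sold out, every buyer spends its entire budget, and every buyer purchases only goods that maximize its ratio of value to price.
\end{lemma}

\section{A withholding-proof and rejection-proof mechanism}\label{sec:toll}

Our first mechanism maximizes a weighted sum of utilities, minus a toll for each shared set.

\boxedrule{Toll mechanism}{%
Draw $\theta_1,\dots,\theta_p$ independently and uniformly from $(0,1]$. Give each set $S$ the weight
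\[
\omega(S)=\sum_{v\in S}\theta_{o(v)}-
\begin{cases}|S|-1&\text{if $S$ is shared,}\\0&\text{if $S$ is internal.}\end{cases}
\]
Return a packing of maximum total weight.}

The toll ensures that no set weighs more than the weighted utility it gives to any one participant. More precisely, if $S\cap V_i\ne\emptyset$, then
\begin{equation}\label{eq:toll}
\omega(S)\ \le\ \theta_i\,|S\cap V_i|.
\end{equation}
For an $i$-internal set this holds with equality. For a shared set with $a\ge1$ elements in $V_i$, we have $\omega(S)\le a\theta_i+(|S|-a)-(|S|-1)\le a\theta_i$. Both incentive properties follow from this inequality.

\begin{lemma}\label{lem:wp}
The toll mechanism is withholding-proof.
\end{lemma}
\begin{proof}
Fix an agent $i$ and condition on $\theta_j$ for all $j\ne i$. For $R\subseteq V_i$ and $t\in[0,1]$, let $\Omega_R(t)$ be the maximum weight of a packing when agent $i$ reports $R$ and $\theta_i=t$. The weight of a fixed packing $\X$ is an affine function of $t$ with slope $u_i(\X)$. By \autoref{lem:envelope}, the expected number of elements of $V_i$ that the mechanism covers on report $R$ is
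\[
\Omega_R(1)-\Omega_R(0).
\]

At $t=0$, every set meeting $V_i$ has weight at most $0$ by~\eqref{eq:toll}. Hence $\Omega_R(0)$ is the maximum weight of a packing that avoids $V_i$, and it does not depend on $R$.

At $t=1$, every $i$-internal set has weight equal to its size. A packing attaining $\Omega_R(1)$ avoids $V_i\setminus R$, so we can add to it an optimal packing inside $V_i\setminus R$. This shows that $\Omega_{V_i}(1)\ge\Omega_R(1)+\nu(V_i\setminus R)$. Together,
\[
\Omega_{V_i}(1)-\Omega_{V_i}(0)\ \ge\ \Omega_R(1)-\Omega_R(0)+\nu(V_i\setminus R).
\]
Taking the expectation over the other weights proves the lemma.
\end{proof}

\begin{lemma}\label{lem:rp}
The toll mechanism is rejection-proof.
\end{lemma}
\begin{proof}
Suppose that agent $i$ rejects the output $\X$ in favor of $\X'$. A set that avoids $V_i$ does not conflict with any $i$-internal set, so we may assume that every set in $\X\setminus\X'$ meets $V_i$. These sets satisfy~\eqref{eq:toll}. The sets in $\X'\setminus\X$ are $i$-internal and satisfy it with equality. Therefore
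\[
\omega(\X')-\omega(\X)\ \ge\ \theta_i\bigl(u_i(\X')-u_i(\X)\bigr)\ >\ 0,
\]
which contradicts the choice of $\X$.
\end{proof}

It remains to show that the toll does not exclude too many sets.

\begin{lemma}[$\bigstar$]\label{lem:positive}
Each set $S\in\F$ satisfies $\omega(S)>0$ with probability at least $1/d!$.
\end{lemma}

\begin{theorem}\label{thm:toll}
For every $d$ and any number of agents, the toll mechanism is a withholding-proof and rejection-proof $(d\cdot d!)$-approximation.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:wp} and~\ref{lem:rp}, only the ratio remains. Fix an optimal packing $\X^*$. It has at least $\opt/d$ sets. Each set of $\X^*$ with positive weight contains an element covered by the output, since it could otherwise be added to the output. These elements are distinct. By \autoref{lem:positive}, their expected number is at least $|\X^*|/d!\ge\opt/(d\cdot d!)$.
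\end{proof}

The two properties hold in combination. Since \autoref{lem:rp} applies to the reported instance, an agent gains nothing by withholding and then rejecting, provided that its rejection uses only reported elements. If it may use withheld elements as well, its gain can still be made arbitrarily small.

\begin{corollary}\label{cor:mix}
For every $\varepsilon\in(0,1]$ there is a $(d\cdot d!/\varepsilon)$-approximation that is withholding-proof, rejection-proof, and $(1+\varepsilon)$-strategyproof.
\end{corollary}
\begin{proof}
Run the toll mechanism with probability $\varepsilon$. Otherwise return only an optimal internal packing for each agent. Both branches are withholding-proof and rejection-proof, and the ratio follows from \autoref{thm:toll}.

Let $z$ be the expected utility of a truthful agent $i$ in the toll mechanism. \autoref{lem:wp} with $R=\emptyset$ gives $z\ge\nu(V_i)$. The truthful utility in the mixture is $(1-\varepsilon)\nu(V_i)+\varepsilon z\ge\nu(V_i)$. For any report, \autoref{lem:wp} shows that the output $\X$ of the toll mechanism has $\E\,s_i(\X)\le z$. By~\eqref{eq:cap}, a deviation with recourse therefore yields at most $\nu(V_i)+\varepsilon z$. This exceeds the truthful utility by $\varepsilon\nu(V_i)$.
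\end{proof}

\section{A single-exponential ratio under recourse}\label{sec:approx}

We now replace the factor $d!$ in \autoref{cor:mix} by a single exponential. The toll made an agent of minimum weight irrelevant to the optimum. For approximate incentives it suffices to make such an agent nearly irrelevant, which multiplicative weights achieve at a lower cost. The following rule has a parameter $M>0$. It takes as input an \emph{offer} $T_j\subseteq V_j$ from each agent $j$.

\boxedrule{Discount rule}{%
Draw $t_1,\dots,t_p$ independently and uniformly from $[0,M]$. Give each shared set $S\subseteq\bigcup_jT_j$ the weight $w(S)=\exp\bigl(-\sum_{v\in S}t_{o(v)}\bigr)$. Compute a packing of such sets of maximum total weight $\Phi$. Keep each of its sets $S$ independently with probability $w(S)$, and return the kept sets.}

Throughout, let $\gamma=1-\exp(-M)$. The offers may be random, independently of the $t_j$.

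\begin{lemma}\label{lem:welfare}
Each offered shared set has expected weight at least $(\gamma/M)^d$. The expected number of elements covered by the discount rule is at least $2\,\E\Phi$.
\end{lemma}
\begin{proof}
We have $\E\exp(-t_j)=\gamma/M\le1$. Jensen's inequality gives $\E\exp(-at_j)\ge(\gamma/M)^a$ for every integer $a\ge1$, and independence gives the first statement. For the second, the expected number of kept sets is $\E\Phi$, and each has at least two elements.
\end{proof}

Next we take the view of one agent $i$, and fix the distribution of the other offers. For $T\subseteq V_i$, let $\Phi_T(\tau)$ be the value of $\Phi$ when agent $i$ offers $T$ and $t_i=\tau$. It is a random variable that depends on the offers and weights of the other agents. It is nonincreasing in $\tau$, and $\Phi_\emptyset$ does not depend on $\tau$. Let $g_i(T)$ be the expected number of elements of $T$ that the rule covers when $T$ is offered. Define the marginal contribution of $T$ as
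\[
m_i(T)=\E\bigl[\Phi_T(0)-\Phi_\emptyset\bigr].
\]

\begin{lemma}\label{lem:marginal}
For all $T\subseteq V_i$ and all $R\subseteq W\subseteq V_i$,
\begin{align}
\gamma\,m_i(T)\ &\le\ M g_i(T)\ \le\ m_i(T),\label{eq:sandwich}\\
M g_i(L(R))\ &\le\ m_i(L(W))+\nu(W).\label{eq:subset}
\end{align}
\end{lemma}
\begin{proof}
Condition on the offers and weights of the other agents. The weight of a fixed packing $\X$ has derivative $-\sum_{S\in\X}|S\cap V_i|\,w(S)$ with respect to $t_i$. Up to sign, this is the expected number of elements of $V_i$ that are kept if $\X$ is computed. By \autoref{lem:envelope},
\[
Mg_i(T)=\E\bigl[\Phi_T(0)-\Phi_T(M)\bigr].
\]
As $\Phi_T(M)\ge\Phi_\emptyset$, the upper bound in~\eqref{eq:sandwich} follows.

For the lower bound, take a packing attaining $\Phi_T(M)$. Let $a$ be the weight of its sets that avoid $V_i$, and let $b$ be the weight that its other sets have at $t_i=0$. Then $a\le\Phi_\emptyset$ and $a+b\le\Phi_T(0)$. Raising $t_i$ from $0$ to $M$ multiplies the weight of each set meeting $V_i$ by at most $1-\gamma$. Hence
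\[
\Phi_T(M)\ \le\ a+(1-\gamma)b\ =\ \gamma a+(1-\gamma)(a+b)\ \le\ \gamma\Phi_\emptyset+(1-\gamma)\Phi_T(0).
\]
This rearranges to $\Phi_T(0)-\Phi_T(M)\ge\gamma(\Phi_T(0)-\Phi_\emptyset)$, as required.

For~\eqref{eq:subset}, take a packing attaining $\Phi_{L(R)}(0)$ and delete its sets that meet $W\setminus L(W)$. We delete at most $\nu(W)$ sets, each of weight at most $1$. As $L(R)\subseteq W$, the remaining packing is available under the offer $L(W)$. So $m_i(L(R))\le m_i(L(W))+\nu(W)$, and the upper bound in~\eqref{eq:sandwich} completes the proof.
\end{proof}

\begin{theorem}\label{thm:approx}
For every $d$, every $\varepsilon>0$, and any number of agents, there is a rejection-proof and $(1+\varepsilon)$-strategyproof mechanism with approximation ratio at most $d(1+1/\varepsilon)^d$.
\end{theorem}
\begin{proof}
Set $M=\ln(1+1/\varepsilon)$ and $\delta=\varepsilon M$. Then $\gamma=1/(1+\varepsilon)$, and $\delta\le1$ because $M\le1/\varepsilon$. On reports $R_1,\dots,R_p$, the mechanism selects the fixed optimal internal packing of each $R_j$. With probability $\delta$, it adds the output of the discount rule on the offers $L(R_1),\dots,L(R_p)$. By \autoref{obs:rp}, it is rejection-proof.

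A truthful agent $i$ has expected utility $\nu(V_i)+\delta g_i(L(V_i))$. Its report does not affect the other offers. By~\eqref{eq:cap}, \eqref{eq:subset}, and~\eqref{eq:sandwich}, reporting $R$ yields at most
\begin{align*}
\nu(V_i)+\delta g_i(L(R))
&\le\nu(V_i)+\frac{\delta}{M}\bigl(m_i(L(V_i))+\nu(V_i)\bigr)\\
&\le(1+\varepsilon)\nu(V_i)+\frac{\delta}{\gamma}\,g_i(L(V_i))
=(1+\varepsilon)\bigl(\nu(V_i)+\delta g_i(L(V_i))\bigr).
\end{align*}
So the mechanism is $(1+\varepsilon)$-strategyproof.

Let $\rho=M/\gamma$. Then $1\le\rho\le1+1/\varepsilon$ and $\delta=\rho/(1+1/\varepsilon)$. Let $\lambda$ be as in \autoref{lem:leftover} with $W_j=V_j$. By \autoref{lem:welfare}, the discount rule has $\E\Phi\ge\rho^{-d}\lambda$. The expected number of covered elements is thus at least
\[
\sum_j\nu(V_j)+2\delta\rho^{-d}\lambda\ \ge\ \delta\rho^{-d}\Bigl(\sum_j\nu(V_j)+\lambda\Bigr)\ \ge\ \frac{\delta\rho^{-d}}{d}\,\opt.
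\]
The ratio is at most $d\rho^d/\delta=d(1+1/\varepsilon)\rho^{d-1}\le d(1+1/\varepsilon)^d$.
\end{proof}

This proof and that of \autoref{cor:mix} bound deviations through~\eqref{eq:cap}. Both guarantees therefore hold even against an agent that withholds, then rejects some sets, and then repacks all its available elements.

\section{A tight lower bound in terms of the cycle length}\label{sec:lower}

We show that the exponential dependence on $d$ cannot be avoided. The bound already holds for graphs, and for graphs without internal cycles. On such graphs, withholding-proofness and $1$-strategyproofness are the same condition.

\begin{theorem}\label{thm:lower}
Let $\beta\ge1$. If at least $d$ agents are allowed, every $\beta$-strategyproof mechanism for kidney exchange with $d$-cycles has approximation ratio at least $2^{\lfloor(d-1)/(9\beta)\rfloor}$. The bound with $\beta=1$ also holds for withholding-proof mechanisms.
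\end{theorem}
\begin{proof}
Let $h=\lceil4\beta\rceil$ and $k=\lfloor(d-1)/(9\beta)\rfloor$. We may assume $k\ge1$. Note that $2h-1\le9\beta$.

We construct a graph $G$ with a vertex $r$ that belongs to an agent of its own. There is one further agent $(\ell,a)$ for each $\ell\in[k]$ and $a\in[h]$, so there are $kh+1\le d$ agents in total. For each string $x\in[h]^k$, add a directed cycle $C_x$ through $r$ and $k(2h-1)$ new vertices. Agent $(\ell,a)$ owns $h$ of these new vertices if $x_\ell=a$, and one of them otherwise. Each $C_x$ is shared and has length at most $d$. Any two of these cycles meet exactly in $r$. Hence $G$ has no other cycles, and a packing contains at most one cycle.

Let $f$ be a $\beta$-strategyproof $\alpha$-approximation. For a string $y$ of length at most $k$, call an induced subgraph of $G$ a \emph{$y$-instance} if its cycles are exactly those $C_x$ for which $x$ ends with $y$.

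\begin{claim}
Let $0\le\ell\le k$ and $y\in[h]^{k-\ell}$. On every $y$-instance, $f$ selects a cycle with probability at least $2^\ell/\alpha$.
\end{claim}
\begin{claimproof}
We use induction on $\ell$. For $\ell=0$ the instance has one cycle, and the approximation guarantee gives the claim.

Let $\ell\ge1$ and consider a $y$-instance. Let $q_a$ be the probability that $f$ selects a cycle $C_x$ with $x_\ell=a$, and let $q=\sum_aq_a$. The expected utility of agent $(\ell,a)$ is $hq_a+(q-q_a)$. This agent has a vertex on every cycle. By withholding its vertices on the cycles with $x_\ell\ne a$, it obtains an $ay$-instance, where $ay$ is $y$ preceded by $a$. It owns $h$ vertices of each remaining cycle. The induction hypothesis and $\beta$-strategyproofness give
\[
\beta\bigl(q+(h-1)q_a\bigr)\ \ge\ h\cdot2^{\ell-1}/\alpha.
\]
Summing over $a\in[h]$ yields $\beta(2h-1)q\ge h^2\,2^{\ell-1}/\alpha$. Since $h^2\ge4\beta h\ge2\beta(2h-1)$, we obtain $q\ge2^\ell/\alpha$.
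\end{claimproof}

For $\ell=k$ the claim gives $1\ge2^k/\alpha$. No graph in the argument has an internal cycle, so it applies to withholding-proof mechanisms as well.
\end{proof}

Theorems~\ref{thm:approx} and~\ref{thm:lower} show that the optimal ratio of a $(1+\varepsilon)$-strategyproof mechanism is $2^{\Theta(d)}$ for every fixed $\varepsilon>0$. For $\varepsilon\ge1$ they also determine how the exponent depends on $\varepsilon$: the optimal ratio lies between $\Omega(2^{d/(18\varepsilon)})$ and $d\cdot2^{\Oh(d/\varepsilon)}$.

\section{An exactly incentive-compatible mechanism for independent pools}\label{sec:bayes}

We now remove the slack $\varepsilon$ from the model with recourse by using a prior. In this section $V_i$ is the set of all elements that agent $i$ could possibly have. Its actual pool, or \emph{type}, is a subset $W_i\subseteq V_i$ drawn from a distribution $D_i$. The types are independent. The mechanism knows $\F$ and the distributions. It receives reports $R_i\subseteq W_i$ and returns a packing inside $\bigcup_iR_i$.

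\begin{definition}
A mechanism is \emph{Bayesian incentive compatible} if the following holds for every agent $i$, every $W$ in the support of $D_i$, and every $R\subseteq W$. When the other agents report their random types truthfully, the expectation of $u_i(\X)$ under report $W$ is at least the expectation of $u_i(\X)+\nu(W\setminus V(\X))$ under report $R$. Here $\X$ denotes the output. The mechanism is an \emph{$\alpha$-approximation} if, under truthful reports, it covers in expectation at least a $1/\alpha$ fraction of the expected optimum.
\end{definition}

We use the discount rule with $M=\ln2$, so that $\gamma=1/2$. The construction has two steps. First we fix the distribution of the offers that each agent will make. Then we assign offers to types in a way that produces exactly this distribution and leaves no type wishing to imitate a smaller one. As the distribution is preserved, the second step can be done for each agent separately.

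\subparagraph*{Fixing the distribution of offers}
A \emph{plan} $A=(A_1,\dots,A_p)$ selects a subset $A_i$ of the support of each $D_i$. Under this plan, the agents make independent random offers. For each $Q\in A_i$, agent $i$ offers $L(Q)$ with probability $D_i(Q)/4$. With the remaining probability it offers $\emptyset$. Let $\Psi(A)$ be the expectation of $\Phi$ for these offers. Fix a plan $A$ that maximizes
\begin{equation}\label{eq:plan}
\Psi(A)-\frac14\sum_i\sum_{Q\in A_i}D_i(Q)\,\nu(Q),
\end{equation}
and among those, one that minimizes $\sum_i|A_i|$. From now on, $g_i$ and $m_i$ refer to the situation in which the other agents offer according to $A$. The penalty in~\eqref{eq:plan} removes the types whose leftover is worth little compared with their internal exchanges.

\begin{lemma}\label{lem:plan}
For every $Q\in A_i$ we have $g_i(L(Q))>0$, and $g_i(L(R))\le4g_i(L(Q))$ for all $R\subseteq Q$.
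\end{lemma}
\begin{proof}
Removing $Q$ from $A_i$ lowers $\Psi$ by
\[
\tfrac14D_i(Q)\,\E\bigl[\Phi_{L(Q)}(t_i)-\Phi_\emptyset\bigr]\ \le\ \tfrac14D_i(Q)\,m_i(L(Q)),
\]
and it lowers the penalty by $\frac14D_i(Q)\nu(Q)$. By the choice of $A$, the removal strictly decreases~\eqref{eq:plan}. Hence $m_i(L(Q))>\nu(Q)\ge0$, and~\eqref{eq:sandwich} gives $g_i(L(Q))>0$. By~\eqref{eq:subset} and~\eqref{eq:sandwich},
\[
Mg_i(L(R))\ \le\ m_i(L(Q))+\nu(Q)\ \le\ 2m_i(L(Q))\ \le\ 4Mg_i(L(Q)).\qedhere
\]
\end{proof}

\subparagraph*{Assigning offers to types}
Fix an agent $i$ and write $g(Q)$ for $g_i(L(Q))$. Let $Q\in A_i$, and let $W\supseteq Q$ be a type. If $L(Q)$ is offered, the discount rule covers a random subset $X\subseteq L(Q)$. The resulting gain of type $W$ over working alone is
\[
v(W,Q)=\E\bigl[\,|X|+\nu(W\setminus X)\,\bigr]-\nu(W).
\]
This can be negative. As $\nu$ is monotone, and as removing leftover elements from $Q$ does not change $\nu(Q)$,
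\begin{equation}\label{eq:values}
v(W,Q)\le g(Q)\qquad\text{and}\qquad v(Q,Q)=g(Q)>0.
\end{equation}

We set up a market. Each $Q\in A_i$ is a good with supply $D_i(Q)/4$. A type $W$ in the support of $D_i$ has value $\max\{0,v(W,Q)\}$ for good $Q$ if $Q\subseteq W$, and value $0$ otherwise. The buyers are the types that value some good positively, and buyer $W$ has budget $D_i(W)$. By~\eqref{eq:values}, each $Q\in A_i$ is a buyer that values its own good positively. So \autoref{lem:market} provides prices $\pi(Q)>0$ and an allocation. If $A_i$ is empty, there are no goods and no buyers.

Let $x_i(W,Q)$ be the amount of $Q$ bought by $W$, divided by $D_i(W)$. Set $x_i(R,Q)=0$ for every $R\subseteq V_i$ that is not a buyer. Then $x_i(R,Q)>0$ only if $Q\subseteq R$. For every $R\subseteq V_i$ and every good $Q$,
\begin{equation}\label{eq:clear}
\sum_{Q'\in A_i}\pi(Q')\,x_i(R,Q')\le1\qquad\text{and}\qquad\sum_WD_i(W)\,x_i(W,Q)=\frac{D_i(Q)}4.
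\end{equation}
We want to use the numbers $x_i(R,Q)$ as probabilities. The next lemma allows this.

\begin{lemma}\label{lem:price}
Every price is at least $1$. Consequently, $\sum_Qx_i(R,Q)\le1$ for every $R\subseteq V_i$.
\end{lemma}
\begin{proof}
Let $c(Q)=\pi(Q)/g(Q)$. Fix a good $Q^*$ and define
\[
B=\{Q\in A_i\mid Q\subseteq Q^*\text{ and }c(Q)\le c(Q^*)\}.
\]
This family contains $Q^*$. Suppose that a buyer $W\in B$ purchases a good $Q$. Then $Q\subseteq W\subseteq Q^*$. Since $W$ could also purchase its own good, \eqref{eq:values} gives
\[
\frac1{c(Q)}\ \ge\ \frac{v(W,Q)}{\pi(Q)}\ \ge\ \frac{v(W,W)}{\pi(W)}\ =\ \frac1{c(W)}\ \ge\ \frac1{c(Q^*)}.
\]
So $Q\in B$. Thus the buyers in $B$ spend their entire budgets on goods in $B$, which implies
\[
\sum_{Q\in B}D_i(Q)\ \le\ \sum_{Q\in B}\pi(Q)\,D_i(Q)/4.
\]
Hence some $Q\in B$ has $\pi(Q)\ge4$. Since $Q\subseteq Q^*$, \autoref{lem:plan} yields
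\[
\pi(Q^*)\ =\ c(Q^*)\,g(Q^*)\ \ge\ c(Q)\,g(Q^*)\ =\ \pi(Q)\,\frac{g(Q^*)}{g(Q)}\ \ge\ 1.
\]
The second statement now follows from~\eqref{eq:clear}.
\end{proof}

\boxedrule{Market mechanism}{%
Independently for each agent $i$ with report $R_i$, offer $L(Q)$ with probability $x_i(R_i,Q)$ for each $Q\in A_i$, and offer $\emptyset$ otherwise. Run the discount rule on these offers. For each agent $i$, add an optimal internal packing of the elements of $R_i$ that remain uncovered.}

\begin{theorem}\label{thm:bayes}
For every $d$, any number of agents, and all distributions $D_1,\dots,D_p$, the market mechanism is a Bayesian incentive-compatible $(d\cdot6^d)$-approximation.
\end{theorem}
\begin{proof}
The mechanism is well defined by \autoref{lem:price}, and it uses only reported elements because $L(Q)\subseteq Q\subseteq R_i$. By~\eqref{eq:clear} and the independence of the types, the offers of truthful agents are distributed exactly as in the plan $A$.

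\begin{claim}\label{clm:bic}
The mechanism is Bayesian incentive compatible, and a truthful agent of type $W$ has expected utility at least $\nu(W)$.
\end{claim}
\begin{claimproof}
Consider agent $i$ with type $W$. Let $b$ be the maximum of $0$ and the ratios $v(W,Q)/\pi(Q)$ over all $Q\in A_i$ with $Q\subseteq W$. The truthful utility is
\[
\nu(W)+\sum_Qx_i(W,Q)\,v(W,Q)\ =\ \nu(W)+b.
\]
To see the equality, note that a buyer spends its whole budget on goods of ratio $b$. A type that is not a buyer has $x_i(W,\cdot)=0$ and $b=0$.

Suppose that the agent reports $R\subseteq W$, and that the discount rule covers the set $X$ of its elements. The internal sets added by the mechanism and those added by the agent form a packing inside $W\setminus X$. Each $Q$ with $x_i(R,Q)>0$ satisfies $Q\subseteq R\subseteq W$. By~\eqref{eq:clear}, the expected utility is therefore at most
\[
\nu(W)+\sum_Qx_i(R,Q)\,v(W,Q)\ \le\ \nu(W)+b\sum_Q\pi(Q)\,x_i(R,Q)\ \le\ \nu(W)+b.
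\]
This is the truthful utility.
\end{claimproof}

It remains to bound the ratio. Let $Z$ be the expected number of elements covered under truthful reports, and let $N=\sum_i\E\,\nu(W_i)$. We have $Z\ge N$ by \autoref{clm:bic}, and $Z\ge2\Psi(A)$ by \autoref{lem:welfare}.

Let $A^*$ be the plan that selects all types in the supports. Its offers can be generated by drawing each $W_i$ and offering $L(W_i)$ independently with probability $1/4$. Given the types, let $\lambda$ be as in \autoref{lem:leftover}, and fix $\lambda$ disjoint shared sets inside the leftovers. Each of them is offered with probability at least $4^{-d}$. If offered, it has expected weight at least $(2\ln2)^{-d}$ by \autoref{lem:welfare}. As $8\ln2<6$, we obtain $\Psi(A^*)\ge6^{-d}\,\E\lambda$.

The penalty of $A^*$ in~\eqref{eq:plan} is $N/4$, and that of $A$ is nonnegative. So the choice of $A$ gives
\[
6^{-d}\,\E\lambda\ \le\ \Psi(A^*)\ \le\ \Psi(A)+N/4\ \le\ 3Z/4.
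\]
By \autoref{lem:leftover}, the expected optimum is at most
\[
d(N+\E\lambda)\ \le\ d\bigl(1+\tfrac34\cdot6^d\bigr)Z\ \le\ d\cdot6^d\,Z.\qedhere
\]
\end{proof}

\section{Conclusion and discussion}\label{sec:conclusion}

Constant-factor guarantees for multi-agent kidney exchange extend from pairwise exchanges to cycles of any bounded length. We obtained exact dominant-strategy incentives when private exchanges use only withheld pairs. Under recourse, our dominant-strategy guarantees are approximate and our exact guarantee is Bayesian. All guarantees against withholding concern expected utility, whereas rejection-proofness holds for every outcome of the first two mechanisms.

Several questions remain. The best ratio of a withholding-proof mechanism lies between $2^{\Omega(d)}$ and $d\cdot d!$. For the practically relevant case $d=3$ our bound is $18$, and a much smaller constant would be needed for applications. Our lower bound does not cover Bayesian mechanisms, whose ratio might be polynomial in $d$. It is also open whether \autoref{thm:bayes} extends to correlated pools or can be combined with rejection-proofness. Finally, the mechanisms of Sections~\ref{sec:toll} and~\ref{sec:approx} only solve ordinary weighted packing problems, while the market mechanism optimizes over all plans. It would be useful to construct it efficiently from samples of the distributions.

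\appendix

\section{Omitted proofs from Section 2}

\begin{proof}[Proof of \autoref{lem:leftover}]
Consider a packing inside $\bigcup_iW_i$. Its sets are disjoint, so at most $\sum_i\nu(W_i)$ of them meet $\bigcup_i(W_i\setminus L(W_i))$. The others lie inside $\bigcup_iL(W_i)$. None of those is internal, because a set inside $L(W_i)$ would extend the optimal packing of $W_i$. Hence there are at most $\lambda$ of them. Each set covers at most $d$ elements.
\end{proof}

\begin{proof}[Proof of \autoref{lem:envelope}]
The function $\varphi$ is a maximum of finitely many Lipschitz functions. It is therefore Lipschitz, differentiable almost everywhere, and the integral of its derivative. Let $t\in(a,b)$ be a point where it is differentiable, and let $j=j(t)$. The function $\varphi-\varphi_j$ is nonnegative and vanishes at $t$, so its derivative at $t$ is zero. Thus $\varphi'(t)=\varphi'_{j(t)}(t)$ almost everywhere.
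\end{proof}

\section{Omitted proofs from Section 3}

\begin{proof}[Proof of \autoref{lem:positive}]
Internal sets always have positive weight. Let $S$ be shared, and suppose that its $s$ owners hold $a_1,\dots,a_s\ge1$ of its elements. Numbering these owners $1,\dots,s$, we have
\[
\omega(S)=1-\sum_{j=1}^sa_j(1-\theta_j).
\]
The vector $(1-\theta_j)_{j\in[s]}$ is uniform in the unit cube. The simplex $\{z\ge0\mid\sum_ja_jz_j<1\}$ lies inside that cube and has volume $1/(s!\prod_ja_j)$. So it suffices to show that $s!\prod_ja_j\le(\sum_ja_j)!$. Equality holds if all $a_j$ are $1$. Increasing one $a_j$ by one multiplies the left side by at most $2$ and the right side by at least $2$. As $\sum_ja_j=|S|\le d$, the lemma follows.
\end{proof}

\end{document}
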